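\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\def\R{\mathbb R}
\def\Sp{\mathbb S^2}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Limits of the Brown-York mass]{Limits of the Brown-York mass without embedding estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan, Shi and Tam that the Brown-York mass of large coordinate spheres in an asymptotically flat three manifold tends to the ADM mass. No estimate for the Weyl embedding problem is used. Its place is taken by an elementary inequality for closed convex surfaces, and the remaining computation is reduced to spherically symmetric metrics by averaging over rotations. We also recover their volume comparison for large spheres and their expansion of the Brown-York mass of small geodesic spheres.
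\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the large-sphere limit theorem of Fan, Shi and Tam \cite{FST}. The method applies to small spheres as well. We begin with the definitions. All metrics and surfaces are smooth.

\begin{defi}
A complete three manifold $(M,g)$ is asymptotically flat (AF) of order $\tau>\frac12$, with one end, if the complement of a compact set is identified with the exterior of a ball in $\R^3$ by coordinates $x$ in which $g_{ij}=\delta_{ij}+\sigma_{ij}$ and
\begin{equation}\label{decay}
|\sigma_{ij}|+r|\p\sigma_{ij}|+r^2|\p\p\sigma_{ij}|=O(r^{-\tau}),\qquad r=|x|.
\end{equation}
Such coordinates are called admissible.
\end{defi}

\begin{defi}
Let $S_r=\{|x|=r\}$, with Euclidean outward unit normal $\nu$ and Euclidean area element $d\Sigma^0$. The ADM mass \cite{ADM} is $m_{ADM}(M)=\lim_{r\to\infty}m(r)$, where
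\[
m(r)=\frac1{16\pi}\int_{S_r}(\sigma_{ij,i}-\sigma_{ii,j})\nu^j\,d\Sigma^0 .
\]
\end{defi}

As usual the scalar curvature is taken to be integrable. The limit then exists and is the same in all admissible coordinates \cite{Bartnik}.

A metric of positive Gauss curvature on the two-sphere has an isometric embedding in $\R^3$, unique up to an isometry of $\R^3$; see \cite{Nirenberg,Herglotz}. This is what makes the following definition \cite{BY} meaningful.

\begin{defi}
Let $\Sigma$ be a sphere of positive Gauss curvature bounding a domain in a three manifold. Let $H$ be its outward mean curvature there, and $H_0$ that of its isometric image in $\R^3$. The Brown-York mass of $\Sigma$ is
\[
m_{BY}(\Sigma)=\frac1{8\pi}\int_\Sigma(H_0-H)\,d\Sigma .
\]
\end{defi}

Our main object is the following result, which is \cite[Theorem 1.1]{FST}.

\begin{theo}\label{large-in}
In an AF manifold $(M,g)$ of order $\tau>\frac12$, the coordinate spheres of any admissible coordinates satisfy
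\[
\lim_{r\to\infty}m_{BY}(S_r)=m_{ADM}(M).
\]
\end{theo}

Earlier versions are due to Brown-York \cite{BY} and Hawking-Horowitz \cite{HH}, among others. The difficulty is that $H_0$ depends on the induced metric in a nonlocal way. Fan, Shi and Tam assume decay of three derivatives of $\sigma$, use Nirenberg's perturbation estimate \cite{Nirenberg} to show that the rescaled embedding is $C^2$-close to a round sphere, and then apply two Minkowski formulae. Shi-Wang-Wu \cite{SWW} treat nearly round surfaces under \eqref{decay}, adding uniformization and Schauder theory to Nirenberg's estimate. Miao-Tam-Xie \cite{MTX} combine the estimate of \cite{SWW} with the expression of the mass in terms of the Ricci tensor. Hirsch-Miao-Tsang \cite{HMT} allow more general convex surfaces, again using the perturbation theory of the Weyl problem.

We consider only coordinate spheres, and about the embedding we use only that it exists. Define the \emph{area radius} $a$ of a surface by $|\Sigma|=4\pi a^2$. Every closed convex surface in $\R^3$ with Gauss curvature $K>0$ satisfies
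\begin{equation}\label{key}
0\le 1-\frac{8\pi a}{\int_\Sigma H_0\,d\Sigma}\le\frac1{2\pi}\int_\Sigma\Big(\sqrt K-\frac1a\Big)^2d\Sigma ,
\end{equation}
as we show using only the first eigenvalues of $\Sp$ and the inequality of arithmetic and geometric means. The right side is intrinsic and quadratically small on $S_r$, so $\int H_0$ may be replaced by $8\pi a$. What is left of the Brown-York mass is a local, rotation invariant expression, whose linearization can be read off from spherically symmetric metrics.

The first inequality in \eqref{key} is Minkowski's, and its proof by spherical harmonics, with the remainder term \eqref{gap} below, is classical; see \cite[Theorem 5.2.1]{Groemer}. Upper bounds for the same deficit were given by Kwong \cite{Kwong} and Kwong-Parkins-Wheeler \cite{KPW}. Those bounds involve the second fundamental form, which is the unknown here. We have not found the second inequality in \eqref{key} in the literature, although pairing a positive support function with a pointwise curvature inequality is an old device in rigidity proofs, as in \cite{Herglotz}. Averaging a linear functional over a symmetry group is also standard, cf.\ \cite{Palais}, and a Brown-York type mass in dimension four is linearized at the Euclidean metric in \cite{You}.

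The proof gives \cite[Theorem 1.2]{FST} with little extra work. Let $V(r)$ be the volume enclosed by $S_r$ in $M$, and $V_0(r)$ the volume enclosed by its isometric image in $\R^3$.

\begin{theo}\label{vol-in}
Under the hypotheses of Theorem \ref{large-in},
\[
V_0(r)-V(r)=-2\pi m_{ADM}(M)r^2+o(r^2).
\]
\end{theo}

Finally, by finding the leading term of the deficit in \eqref{key}, we obtain \cite[Theorem 1.3]{FST} without constructing an approximate embedding.

\begin{theo}\label{small-in}
Let $p$ be an interior point of a Riemannian three manifold $(N,g)$ with scalar curvature $R$, and let $S_r$ be the geodesic sphere of radius $r$ about $p$. As $r\to0$,
\[
m_{BY}(S_r)=\frac{R}{12}r^3+\frac{24|Ric|^2-13R^2+12\Delta R}{1440}r^5+O(r^6),
\]
where the curvature terms are taken at $p$.
\end{theo}

Section 2 contains the proofs of Theorems \ref{large-in} and \ref{vol-in}. Section 3 is needed only for Theorem \ref{small-in}. Throughout, $d\omega$, $\nabla_0$ and $\Delta_0$ refer to the unit sphere $\Sp$, and $\la f\ra=\frac1{4\pi}\int_{\Sp}f\,d\omega$.

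\section{Large-sphere limit}

We prove Theorem \ref{large-in} in the following quantitative form.

\begin{theo}\label{large}
Let $(M,g)$ be AF of order $\tau>\frac12$. For large $r$ the sphere $S_r$ has positive Gauss curvature, and
\[
m_{BY}(S_r)=m(r)+O(r^{1-2\tau}).
\]
In particular $m_{BY}(S_r)\to m_{ADM}(M)$.
\end{theo}

There are two lemmas, one for $H_0$ and one for $H$.

\begin{lemm}\label{convex}
Every closed connected surface $\Sigma\subset\R^3$ with $K>0$ satisfies \eqref{key}.
\end{lemm}

\begin{proof}
By scaling we may take $a=1$. By Hadamard's theorem $\Sigma$ bounds a convex body and its Gauss map is a diffeomorphism. Let $n\mapsto X(n)$ be the inverse of the Gauss map, and translate $\Sigma$ so that $\la X\ra=0$. The origin then lies in the body, so the support function $u=X\cdot n$ is nonnegative. Recall that $X=\nabla_0u+un$, and that the eigenvalues of $dX=\nabla_0^2u+u\,\mathrm{Id}$ are the principal radii $\rho_1,\rho_2>0$. Put $\rho=\sqrt{\rho_1\rho_2}=K^{-1/2}$. Then
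\[
d\Sigma=\rho^2d\omega,\qquad H_0\,d\Sigma=(\rho_1+\rho_2)\,d\omega=(\Delta_0u+2u)\,d\omega .
\]
Hence $\la\rho^2\ra=1$, and
\begin{gather*}
w:=\frac1{8\pi}\int_\Sigma H_0\,d\Sigma=\la u\ra,\\
\eta^2:=\frac1{4\pi}\int_\Sigma(\sqrt K-1)^2d\Sigma=\la(\rho-1)^2\ra=2-2\la\rho\ra .
\end{gather*}
With $t=1-1/w$, we must show that $0\le t\le2\eta^2$. Integrating the identity
\begin{equation}\label{lap}
\tfrac12\Delta_\Sigma|X|^2=2-H_0u
\end{equation}
over $\Sigma$ gives Minkowski's formula
\begin{equation}\label{mink}
1=\big\la\tfrac12(\rho_1+\rho_2)u\big\ra=\big\la u^2-\tfrac12|\nabla_0u|^2\big\ra .
\end{equation}

Let $v=u-w$. Since $\Delta_0n^i=-2n^i$, we have
\[
0=\la X^i\ra=\la\nabla_0u\cdot\nabla_0n^i+un^i\ra=3\la un^i\ra .
\]
So $v$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, and therefore $\la|\nabla_0v|^2\ra\ge6\la v^2\ra$. The last expression in \eqref{mink} now gives
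\begin{equation}\label{gap}
w^2-1=\big\la\tfrac12|\nabla_0v|^2-v^2\big\ra\ge\tfrac13\la|\nabla_0v|^2\ra\ge2\la v^2\ra .
\end{equation}
Thus $w\ge1$, $t\ge0$, and $\la v^2\ra\le\frac12(w+1)(w-1)\le w^2t$.

In the middle expression of \eqref{mink} use $u\ge0$ and $\frac12(\rho_1+\rho_2)\ge\rho$. With the Cauchy-Schwarz inequality this gives
\[
1\ge\la u\rho\ra=w\la\rho\ra+\la v(\rho-1)\ra\ge w\big(1-\tfrac12\eta^2-\eta\sqrt t\,\big).
\]
That is, $t\le\frac12\eta^2+\eta\sqrt t\le\eta^2+\frac12t$, and so $t\le2\eta^2$.
\end{proof}

\begin{lemm}\label{local}
On the coordinate spheres $S_r$,
\begin{equation}\label{rough}
\text{each of }\ \frac ar,\ \ r^2K,\ \ \frac{rH}2,\ \ |\nabla r|\ \text{ equals }1+O(r^{-\tau}),
\end{equation}
and
\begin{equation}\label{flux}
a-\frac1{8\pi}\int_{S_r}H\,d\Sigma=m(r)+O(r^{1-2\tau}).
\end{equation}
\end{lemm}

\begin{proof}
Put $x=ry$ and $s=|y|$. On the annulus $\frac12\le s\le2$ the metric $r^{-2}g$ becomes $\delta+h_r$, where $(h_r)_{ij}(y)=\sigma_{ij}(ry)$ and $\|h_r\|_{C^2}=O(r^{-\tau})$. For a metric $\delta+h$, the area element and the curvatures of $\{s=1\}$, as well as $|\nabla s|$, are smooth functions of $y$ and the $2$-jet of $h$ at $y$. Comparing with $h=0$ proves \eqref{rough}.

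Let $F(h)$ be the quantity $a-\frac1{8\pi}\int H\,d\Sigma$ for $\{s=1\}$ in the metric $\delta+h$, and let
\[
\Phi(h)=\frac1{16\pi}\int_{\Sp}(h_{ij,i}-h_{ii,j})y^j\,d\omega .
\]
The left side of \eqref{flux} is $rF(h_r)$, and $m(r)=r\Phi(h_r)$. The integrands defining $F$ involve only the $1$-jet of $h$, and $F(0)=0$. By Taylor's theorem,
\[
F(h)=L(h)+O(\|h\|_{C^1}^2)
\]
for a bounded linear functional $L$ on $C^1$. It therefore suffices to show that $L=\Phi$.

Both $F$ and $\Phi$, and hence also $L$, are unchanged when $h$ is pulled back by an element of $O(3)$. Being linear and bounded, $L$ and $\Phi$ are then unchanged when $h$ is replaced by its average over $O(3)$. So we may assume that $h$ is $O(3)$-invariant, that is, $h=\alpha(s)\delta+\beta(s)\,ds^2$. In this case
\[
\delta+\lambda h=\ell^2ds^2+f^2g_{\Sp},\qquad \ell=\sqrt{1+\lambda\alpha+\lambda\beta},\quad f=s\sqrt{1+\lambda\alpha}.
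\]
The spheres have area radius $f$ and mean curvature $2f'/(\ell f)$. Evaluating at $s=1$,
\begin{gather*}
F(\lambda h)=f\,(1-f'/\ell)=\tfrac12\lambda(\beta-\alpha')+O(\lambda^2),\\
\Phi(h)=\tfrac14\big[(\alpha'+\beta'+2\beta)-(3\alpha'+\beta')\big]=\tfrac12(\beta-\alpha').
\end{gather*}
Thus $L=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
By \eqref{rough}, $K>0$ for large $r$, and the right side of \eqref{key} is $O(r^{-2\tau})$. Lemma \ref{convex} gives $\frac1{8\pi}\int_{S_r}H_0\,d\Sigma=a+O(r^{1-2\tau})$. Adding \eqref{flux} finishes the proof.
\end{proof}

This completes the proof of Theorem \ref{large-in}. Theorem \ref{vol-in} follows by subtracting the two formulae in the next statement.

\begin{theo}\label{vol}
With $m=m_{ADM}(M)$ and $a=a(r)$ the area radius of $S_r$,
\[
V_0(r)=\tfrac43\pi a^3+O(r^{3-2\tau}),\qquad V(r)=\tfrac43\pi a^3+2\pi mr^2+o(r^2).
\]
\end{theo}

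\begin{proof}
Scale the image of $S_r$ by $1/a$ and use the notation of Lemma \ref{convex}. We have $\rho^2-1=O(r^{-\tau})$ by \eqref{rough}, so $w-1$ and $\la v^2\ra$ are $O(r^{-2\tau})$. By the divergence theorem,
\[
\frac{3V_0}{4\pi a^3}=\la u\rho^2\ra=w+\la v(\rho^2-1)\ra=1+O(r^{-2\tau}).
\]
Next, the co-area and first variation formulae give $V'=\int_{S_r}|\nabla r|^{-1}d\Sigma$ and $8\pi aa'=\int_{S_r}H|\nabla r|^{-1}d\Sigma$. By \eqref{rough} and \eqref{flux},
\[
\begin{split}
\big(V-\tfrac43\pi a^3\big)'&=\int_{S_r}\big(1-\tfrac12aH\big)|\nabla r|^{-1}d\Sigma\\
&=\int_{S_r}\big(1-\tfrac12aH\big)d\Sigma+O(r^{2-2\tau})=4\pi mr+o(r).
\end{split}
\]
Integration in $r$ gives the second formula.
\end{proof}

The second formula is a restatement of Miao's result, recorded in \cite{FST}, on Huisken's isoperimetric mass of coordinate spheres:

\begin{coro}
As $r\to\infty$,
\[
\frac2{|S_r|}\Big(V(r)-\frac{|S_r|^{3/2}}{6\sqrt\pi}\Big)\longrightarrow m_{ADM}(M).
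\]
\end{coro}

\section{Small-sphere limit}

For small spheres the deficit in \eqref{key} contributes to the $r^5$ term, so we need its leading coefficient. As in \cite{FST} we combine two Minkowski formulae. We put a weight in one of them, chosen so that the unknown support function cancels.

\begin{lemm}\label{second}
Let $\Sigma=\Sigma_r\subset\R^3$, $r\to0$, be closed connected surfaces of area $4\pi$ with $K>0$. Suppose there are smooth functions $\phi=\phi_r$ on $\Sigma$ such that, uniformly,
\[
\phi=O(r^2),\qquad \sqrt K=1+\phi+O(r^3),\qquad \Delta_\Sigma\phi+6\phi=O(r^3).
\]
Then
\[
\int_\Sigma H_0\,d\Sigma=8\pi+\frac12\int_\Sigma\phi^2\,d\Sigma+O(r^5).
\]
\end{lemm}

\begin{proof}
We keep the notation of Lemma \ref{convex} and put $k=\sqrt K$. All integrals are over $\Sigma$, with respect to $d\Sigma$. Since $\eta=O(r^2)$, we have $w-1=O(r^4)$. As $X-n=\nabla_0v+(u-1)n$, \eqref{gap} gives
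\begin{equation}\label{L2}
\int(u-1)^2\le\int|X-n|^2=O(r^4),\qquad \int|u-1|=O(r^2).
\end{equation}
Let $\mu=\max|u-1|$. Then $|\nabla_0u|\le|X|\le\max u\le1+\mu$, so $|u-1|\ge\mu/2$ on a cap in $\Sp$ of radius $\mu/(2+2\mu)$. By \eqref{L2}, $\mu^4/(1+\mu)^2=O(r^4)$. Hence $\mu=O(r)$.

Let $D=H_0-2k\ge0$. Since $\int k^2=4\pi=|\Sigma|$,
\begin{equation}\label{intk}
\int2k=8\pi-\int(k-1)^2=8\pi-\int\phi^2+O(r^5),
\end{equation}
and in particular $\int D=O(r^4)$. Multiply \eqref{lap} by $\psi=1-\frac12\phi$ and integrate by parts. Using $|X|^2-1=2(u-1)+|X-n|^2$ and \eqref{L2}, we get
\[
\int\psi(2-H_0u)=-\frac14\int(|X|^2-1)\Delta_\Sigma\phi=3\int(u-1)\phi+O(r^5).
\]
The identity $w=\la u\ra$ says that $\int H_0=2\int k^2u$. These two formulae give
\[
\int D(1+u\psi)=2\int(k-\psi)(ku-1)-3\int(u-1)\phi+O(r^5).
\]
Here $k-\psi=\frac32\phi+O(r^3)$ and $ku-1=(u-1)+\phi+O(r^3)$, so by \eqref{L2} the right side is $3\int\phi^2+O(r^5)$. The left side is $2\int D+O(r^5)$, because $D\ge0$, $\int D=O(r^4)$ and $u\psi=1+O(r)$. Thus $\int D=\frac32\int\phi^2+O(r^5)$, and we add \eqref{intk}.
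\end{proof}

Now let $S_r=\{\exp_p(ry):y\in\Sp\}$ be a small geodesic sphere in $(N,g)$, and put $q(y)=R_{ij}y^iy^j$. In the expansions below all curvature terms are taken at $p$. The area expansion is classical \cite{Gray}; we include a derivation.

\begin{lemm}\label{geodesic}
With $B=\frac1{2700}(4R^2-2|Ric|^2-9\Delta R)$,
\begin{gather}
a^2=r^2-\tfrac1{18}Rr^4+Br^6+O(r^7),\label{area}\\
K=r^{-2}+\tfrac12R-\tfrac43q+O(r).\label{gauss}
\end{gather}
The expansion \eqref{area} may be differentiated in $r$.
\end{lemm}

\begin{proof}
In a parallel frame along a radial geodesic, write the shape operator of $S_r$ as $r^{-1}\mathrm{Id}+T$, where $T=O(r)$. Let $Q(r)$ be the Jacobi operator on the plane orthogonal to the geodesic, and $Q_0=Q(0)$. The Riccati equation reads
\[
(r^2T)'=-r^2(Q+T^2),
\]
so $T=-\frac13rQ_0+O(r^2)$. The Gauss equation
\[
K=\det(r^{-1}\mathrm{Id}+T)+\tfrac12R-q+O(r)
\]
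and $\tr Q_0=q$ now give \eqref{gauss}.

Write $d\Sigma=r^2\theta\,d\omega$. Then $\theta$ is smooth up to $r=0$, where it equals $1$, and $(\log\theta)'=\tr T$. Also $\tr Q=q+rq_1+\frac12r^2q_2+O(r^3)$, with $q_1=R_{ij;k}y^iy^jy^k$ and $q_2=R_{ij;kl}y^iy^jy^ky^l$. Taking the trace of the Riccati equation and integrating twice,
\begin{equation}\label{theta}
\log\theta=-\frac{q}6r^2-\frac{q_1}{12}r^3-\Big(\frac{q_2}{40}+\frac{|Q_0|^2}{180}\Big)r^4+O(r^5).
\end{equation}
In dimension three $Q_0=Ric|_{y^\perp}+(q-\frac12R)\mathrm{Id}$, whence
\[
|Q_0|^2=|Ric|^2-2|Ric(y)|^2+q^2+Rq-\tfrac12R^2 .
\]
We use $\la y^iy^j\ra=\frac13\delta_{ij}$, $\la y^iy^jy^ky^l\ra=\frac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$ and the contracted Bianchi identity to find
\begin{equation}\label{means}
\begin{gathered}
\la q\ra=\tfrac13R,\qquad \la q^2\ra=\tfrac1{15}(R^2+2|Ric|^2),\qquad \la q_1\ra=0,\\
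\la q_2\ra=\tfrac2{15}\Delta R,\qquad \la|Q_0|^2\ra=\tfrac7{15}|Ric|^2-\tfrac1{10}R^2 .
\end{gathered}
\end{equation}
Exponentiating \eqref{theta} and averaging gives \eqref{area}. This is the Taylor expansion of the smooth function $a^2=r^2\la\theta\ra$, so it may be differentiated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small-in}]
Since $\int_{S_r}H\,d\Sigma=(4\pi a^2)'$, \eqref{area} gives
\begin{equation}\label{partH}
a-\frac1{8\pi}\int_{S_r}H\,d\Sigma=a-\tfrac12(a^2)'=\frac R{12}r^3-\Big(\frac{5B}2+\frac{R^2}{2592}\Big)r^5+O(r^6).
\end{equation}
By Lemma \ref{geodesic}, $a\sqrt K=1+\phi+O(r^3)$, where $\phi=-\frac23r^2(q-\frac13R)$. This is $r^2$ times a fixed spherical harmonic of degree two, so $\Delta_0\phi=-6\phi$. In the variable $y$, the metric $a^{-2}g|_{S_r}$ differs from the round one by $O(r^2)$ in $C^1$, so its Laplacian satisfies $\Delta_\Sigma\phi+6\phi=O(r^4)$. Hence Lemma \ref{second} applies to the image of $S_r$ in $\R^3$, scaled by $1/a$. With \eqref{means} it yields
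\begin{equation}\label{partH0}
\begin{split}
\frac1{8\pi}\int_{S_r}H_0\,d\Sigma-a&=\frac r4\la\phi^2\ra+O(r^6)\\
&=\frac2{135}\Big(|Ric|^2-\frac{R^2}3\Big)r^5+O(r^6).
\end{split}
\end{equation}
The sum of \eqref{partH} and \eqref{partH0} is $m_{BY}(S_r)$, and its $r^5$ coefficient is
\[
\frac2{135}\Big(|Ric|^2-\frac{R^2}3\Big)-\frac{5B}2-\frac{R^2}{2592}
=\frac{24|Ric|^2-13R^2+12\Delta R}{1440}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, \emph{Coordinate invariance and energy expressions in general relativity}, Phys. Rev. \textbf{122} (1961), 997--1006.

\bibitem{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{BY} J. D. Brown and J. W. York, \emph{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D \textbf{47} (1993), 1407--1419.

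\bibitem{FST} X.-Q. Fan, Y. Shi and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown-York mass}, Comm. Anal. Geom. \textbf{17} (2009), 37--72; arXiv:0711.2552.

\bibitem{Gray} A. Gray, \emph{The volume of a small geodesic ball of a Riemannian manifold}, Michigan Math. J. \textbf{20} (1973), 329--344.

\bibitem{Groemer} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{HH} S. W. Hawking and G. T. Horowitz, \emph{The gravitational Hamiltonian, action, entropy and surface terms}, Class. Quantum Grav. \textbf{13} (1996), 1487--1498.

\bibitem{Herglotz} G. Herglotz, \emph{\"Uber die Starrheit der Eifl\"achen}, Abh. Math. Sem. Hansischen Univ. \textbf{15} (1943), 127--129.

\bibitem{HMT} S. Hirsch, P. Miao and T.-Y. Tsang, \emph{Mass of asymptotically flat $3$-manifolds with boundary}, arXiv:2009.02959.

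\bibitem{Kwong} K.-K. Kwong, \emph{Higher order Poincar\'e inequalities and Minkowski-type inequalities}, arXiv:2103.10627.

\bibitem{KPW} K.-K. Kwong, S. Parkins and G. Wheeler, \emph{Heintze-Karcher and reverse Alexandrov-Fenchel inequalities via focal geometry}, arXiv:2603.23946.

\bibitem{MTX} P. Miao, L.-F. Tam and N. Xie, \emph{Quasi-local mass integrals and the total mass}, J. Geom. Anal. \textbf{27} (2017), 1323--1354; arXiv:1510.07756.

\bibitem{Nirenberg} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. \textbf{6} (1953), 337--394.

\bibitem{Palais} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. \textbf{69} (1979), 19--30.

\bibitem{SWW} Y. Shi, G. Wang and J. Wu, \emph{On the behavior of quasi-local mass at the infinity along nearly round surfaces}, Ann. Global Anal. Geom. \textbf{36} (2009), 419--441; arXiv:0806.0678.

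\bibitem{You} J. You, \emph{Intrinsic Brown--York type mass at infinity in four dimensions}, arXiv:2607.02399.

\end{thebibliography}
\end{document}
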